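\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\F}{\mathcal F}
\newcommand{\obd}[1]{[#1]^{\omega\text{-}\mathrm{bd}}}
\newcommand{\abd}[1]{[#1]^{\aleph_0\text{-}\mathrm{bd}}}

\title[There are no Magidor filters]{A short elementary proof that\\ there are no Magidor filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garti, Hayut and Shelah proved in ZFC that there are no Magidor filters. Their proof uses club guessing, elementary embeddings, projections of ultrafilters and the Erd\H{o}s--Hajnal theorem. We give a self-contained proof of about one page that uses none of these. It yields a stronger statement: only sets of order type $\omega$ need to be colored, and the filter on $\lambda$ can be replaced by any family in which every two members have $\lambda$ points in common.
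\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC, and $\lambda$ is an uncountable cardinal.\footnote{The case $\lambda=\omega$ is degenerate, since $\omega$ has no bounded infinite subsets. It is also excluded in \cite{GHS}, where Magidor cardinals are singular.}
For $A\subseteq\lambda$, let $\abd{A}$ be the set of countably infinite subsets of $A$ that are bounded in $\lambda$, and let $\obd{A}$ consist of those that have order type $\omega$. A filter on $\lambda$ is \emph{uniform} if all its members have size $\lambda$. A \emph{Magidor filter} on $\lambda$ is a uniform filter $F$, containing all end segments, such that for every $c\colon\abd{\lambda}\to\lambda$ there is $A\in F$ with $c''\abd{A}\neq\lambda$.

\begin{theorem}[Garti, Hayut and Shelah \cite{GHS}]\label{thm:old}
There are no Magidor filters.
\end{theorem}

\subsection*{Previous work}
Erd\H{o}s and Hajnal \cite{EH} showed that the countably infinite subsets of $\lambda$ can be colored with $\lambda$ colors so that every $A\in[\lambda]^\lambda$ has subsets of all colors. Galvin and Prikry \cite{GP} gave a short proof. This settles Theorem~\ref{thm:old} when $\lambda$ has uncountable cofinality, since then all countable sets are bounded.

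For countable cofinality, boundedness matters. Magidor observed that if there is a nontrivial elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$, then every coloring $\abd{\lambda}\to\lambda$ omits a color on some set of size $\lambda$; see \cite[Question 24.1]{K}. Cardinals with this coloring property are the \emph{Magidor cardinals} of Garti and Hayut \cite{GH}. The axiom of choice also matters: Ben-Neria and Garti \cite{BG} force over a model of determinacy to obtain a singular cardinal that carries a Magidor filter.

To our knowledge, the proof of Theorem~\ref{thm:old} in \cite{GHS} is the only one in the literature. It has the following parts.
\begin{enumerate}
\item[(a)] Club guessing shows that a Magidor cardinal $\lambda$ satisfies $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$.
\item[(b)] This leads to a characterization of Magidor cardinals by elementary embeddings.
\item[(c)] The filter is extended to an ultrafilter. Prikry's theorem on the irregularity of J\'onsson filters \cite{P} is used, following Tryba \cite{T}, to project it to a Magidor ultrafilter with a weak normality property.
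\item[(d)] Parts (b) and (c) are combined to contradict the Erd\H{o}s--Hajnal theorem at a cardinal below $\lambda$.
\end{enumerate}

\subsection*{What is new}
We replace (a)--(d) by a single transfinite recursion. The proof quotes no results beyond elementary facts about ordinals and cardinals, and it treats all cofinalities at once. It gives the following strengthening of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:new}
Let $\F$ be a family of subsets of $\lambda$ such that $|A\cap B|=\lambda$ for all $A,B\in\F$, not necessarily distinct. Then there is $c\colon\obd{\lambda}\to\lambda$ such that $c''\obd{A}=\lambda$ for every $A\in\F$.
\end{theorem}

Every uniform filter satisfies the hypothesis. Extending $c$ arbitrarily to $\abd{\lambda}$ therefore gives Theorem~\ref{thm:old}.

Two ideas in the proof are borrowed. The function $m$ and its property $(*)$ below come from the Galvin--Prikry argument \cite{GP}; see also \cite[\S23]{K}. The plan of reaching a contradiction by building a point-finite family of large sets is that of the irregularity arguments in \cite{P,T,GHS}, and Step~3 adapts the classical fact that a regular filter is not J\'onsson. Both $(*)$ and Step~3 are proved in full. The new ingredient is the recursion, which produces the point-finite family directly.

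\section{Proof of Theorem \ref{thm:new}}

Call two members of $\obd{\lambda}$ equivalent if their symmetric difference is finite, and choose a representative of each equivalence class. Let $r(u)$ be the representative of the class of $u$, and put
\[
m(u)=\max\bigl(r(u)\setminus u\bigr),\qquad\text{where }\max\emptyset=0 .
\]
This function has the following property.
\begin{itemize}
\item[$(*)$] \emph{If $a_0<a_1<\cdots$ is bounded in $\lambda$, then $m(\{a_k:k>n\})=a_n$ for some $n<\omega$.}
\end{itemize}
Indeed, let $x=\{a_k:k<\omega\}$. The sets $x$ and $r(x)$ have order type $\omega$ and finite symmetric difference, so they have the same elements $\geq a_n$ for some $n$. For $u=\{a_k:k>n\}$ we have $r(u)=r(x)$, and hence $a_n$ is the largest element of $r(u)\setminus u$.

Suppose that the theorem fails. Then every coloring $\obd{\lambda}\to\lambda$ omits some color on some member of $\F$.

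\medskip
\noindent\textbf{The recursion.}
We define sets $A_\xi\subseteq\lambda$ for $\xi<\lambda$. Given $A_\eta$ for all $\eta<\xi$, put, for $\alpha<\lambda$,
\[
s_\xi(\alpha)=\{\eta<\xi:\alpha\in A_\eta\},\qquad
p_\xi(\alpha)=\otp\{\beta<\alpha:s_\xi(\beta)=s_\xi(\alpha)\}.
\]
Call the fibers of $s_\xi$ the \emph{$\xi$-cells}. They are the pieces into which the earlier sets cut $\lambda$, and $p_\xi(\alpha)<\lambda$ is the position of $\alpha$ in its $\xi$-cell. Apply our assumption to the coloring $p_\xi\circ m$, and choose $B_\xi\in\F$ and $\gamma_\xi<\lambda$ such that
\begin{equation}\label{eq:omit}
p_\xi(m(u))\neq\gamma_\xi\qquad\text{for all }u\in\obd{B_\xi}.
\end{equation}
Set
\[
A_\xi=\{\alpha\in B_\xi:p_\xi(\alpha)>\gamma_\xi\}.
\]

\medskip
\noindent\textbf{Step 1.} \emph{Each $\alpha<\lambda$ belongs to $A_\xi$ for only finitely many $\xi$.}

Suppose that $\alpha\in A_{\xi_n}$ for all $n<\omega$, where $\xi_0<\xi_1<\cdots$. Since $p_{\xi_n}(\alpha)>\gamma_{\xi_n}$, the $\xi_n$-cell of $\alpha$ contains a point $a_n<\alpha$ with
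\[
p_{\xi_n}(a_n)=\gamma_{\xi_n}.
\]
Let $k>n$. From $s_{\xi_k}(a_k)=s_{\xi_k}(\alpha)$ we see that $a_k\in A_{\xi_n}$ and that $a_k$ lies in the $\xi_n$-cell of $\alpha$. So $a_k$ has position greater than $\gamma_{\xi_n}$ in that cell, which means that $a_k>a_n$.

The sequence $a_0,a_1,\dots$ is thus increasing, and it is bounded by $\alpha$. By $(*)$, there is $n$ such that $u=\{a_k:k>n\}$ satisfies $m(u)=a_n$. But then $u\subseteq A_{\xi_n}\subseteq B_{\xi_n}$ and $p_{\xi_n}(m(u))=\gamma_{\xi_n}$, contradicting \eqref{eq:omit}.

\medskip
\noindent\textbf{Step 2.} \emph{$|A\cap A_\xi|=\lambda$ for all $A\in\F$ and $\xi<\lambda$.}

A point is determined by its cell and its position in that cell. So, by Step~1, the map $\alpha\mapsto(s_\xi(\alpha),p_\xi(\alpha))$ is an injection of $B_\xi\setminus A_\xi$ into $[\xi]^{<\omega}\times(\gamma_\xi+1)$, a set of size less than $\lambda$. Since $|A\cap B_\xi|=\lambda$, it follows that $|A\cap A_\xi|=\lambda$.

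\medskip
\noindent\textbf{Step 3.} \emph{Some coloring takes every value on every member of $\F$.}

By Step~1, for each $\alpha<\lambda$ we can fix a function $e_\alpha\colon\omega\to\lambda$ that takes each value in $\{\xi:\alpha\in A_\xi\}$ infinitely often. For $u\in\obd{\lambda}$ define
\[
c(u)=e_{\min u}\bigl(|r(u)\setminus u|\bigr).
\]
Let $A\in\F$ and $\xi<\lambda$. By Step~2, $A\cap A_\xi$ is uncountable, so the set $x$ of its first $\omega$ elements is bounded in $\lambda$. Let $\alpha=\min x$. As $\alpha\in A_\xi$, there is $j<\omega$ with $e_\alpha(|r(x)\setminus x|+j)=\xi$. Form $u$ by deleting from $x$ exactly $j$ points of the infinite set $(x\cap r(x))\setminus\{\alpha\}$. Then $u\in\obd{A}$, and
\[
\min u=\alpha,\qquad r(u)=r(x),\qquad |r(u)\setminus u|=|r(x)\setminus x|+j .
\]
Hence $c(u)=\xi$.

\medskip
Step~3 contradicts our assumption, and Theorem~\ref{thm:new} is proved.\qed

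\end{document}
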